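\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\noindent\textit{Proof of Claim.}}
{\hfill$\dashv$\medskip}

\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}

\newcommand{\LL}{\mathcal L}
\newcommand{\K}{\mathbb K}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Small groups without the group configuration]{Open core and small groups in dense pairs, without the group configuration}
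\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Model Theory, Dense Pairs, Open Core, Group Chunks}
\subjclass{03C64, 03C45}

\begin{abstract}
We give short proofs of two theorems of Baro and Martin-Pizarro on dense pairs of geometric topological rings. The first says that the pair defines no new open sets. The second says that, if a strongly minimal theory controls the ring, then the law of a small group is locally definable in that theory.

For the second theorem, we obtain a group chunk directly from a coheir sequence and one canonical base. Neither honest definitions nor the group configuration are used, and the hypotheses of NIP and of elimination of imaginaries for the ring disappear.
\end{abstract}

\maketitle

\section*{Introduction}

A dense pair consists of a topological structure $M$, such as a real or $p$-adically closed field, and a predicate $P$ for a proper dense elementary substructure $E$. The definable sets of such pairs were described by van den Dries \cite{vD98} for o-minimal groups, and by Berenstein, Dolich and Onshuus \cite{BDO11} in a setting which includes the $p$-adics. Baro and Martin-Pizarro \cite{BMP} proved two theorems on dense pairs of geometric topological rings, and this note gives simpler proofs of both. The terminology is recalled in Sections \ref{S:open} and \ref{S:groups}.

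\begin{teoA}
Let $(M,E)$ be a dense pair of models of a geometric theory $T$ of topological rings. If an open subset of $M^n$ is $\LL^P$-definable over a special set $A$, then it is $\LL_A$-definable. In particular, the pair and its reduct define the same open sets.
\end{teoA}

In \cite{BMP}, this is deduced from a criterion on definable curves, under the additional hypothesis that $\LL^P$-definably closed sets are special. The shortest earlier argument we know of is due to Boxall and Hieronymi \cite[Corollaries 3.2 and 3.4]{BH12}, and it does not need that hypothesis. Our proof is a shortcut through theirs. We borrow the idea of taking the interior of a set of parameters of boxes \cite[Theorem 2.3]{BH12} and write down a formula for the open set. This bypasses their reduction to regular open sets and their study of types which are dense in an open set.

Most of the work concerns groups. Hrushovski and Pillay \cite{HP94} showed that the law of a group definable in a real or $p$-adically closed field is locally algebraic. They go through the proof of the group configuration theorem, checking at each step that the points remain rational. Later variants, such as \cite{BlMP} and \cite[Section 2.2]{MOS}, also rest on a group configuration. Baro and Martin-Pizarro adapt the argument to groups contained in a power of $E$, using honest definitions \cite{CS13} and hence NIP. They reach all small groups through a theorem of Eleftheriou \cite{pE17}, assuming that $T$ eliminates imaginaries. For o-minimal $T$, Eleftheriou \cite{pE20} later embedded such groups into o-minimal ones, which gives another route to local algebraicity, again by way of \cite{HP94}. We prove the following.

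\begin{teoB}
Let $(M,E)$ be a dense pair of models of a geometric theory $T$ of topological rings, stably controlled by a strongly minimal $\LL^0$-theory $T^0$. The law of every $\LL^P$-definable group $(G,\ast)$ with $G\subseteq E^k$ is locally $\LL^0$-definable. More precisely, there are:
\begin{itemize}
\item a connected group $(H,\circ)$, definable in $T^0$ over $E$;
\item relatively open subsets $U,V\subseteq W$ of $G$, each of dimension $\dim(G)$, with $U\ast V\subseteq W$;
\item a homeomorphism $f$ from $W$ onto a relatively open subset of $H(E)$;
\end{itemize}
such that $U$, $V$, $W$ and $f$ are definable in the $\LL$-structure $E$, and
\[ f(x\ast y)=f(x)\circ f(y)\quad\text{for all $x$ in $U$ and $y$ in $V$.}\]

Moreover, every small $\LL^P$-definable group is $\LL^P$-definably isomorphic to a group contained in a power of $E$.
\end{teoB}

Theorem 3.3 of \cite{BMP} follows by taking $Z=W$ and letting its three homeomorphisms be restrictions of $f$. The last sentence then gives \cite[Corollary 4.3]{BMP}, so we recover all of Theorem B of that paper. Since $T$ need not eliminate imaginaries, small groups in dense pairs of $p$-adically closed fields are now covered as well.

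The idea is as follows. Take an indiscernible sequence $(a_i)$ of independent generic points of $G$, and set $g_{ij}=a_i\inv\ast a_j$. We attach to $g_{ij}$ a canonical base $h_{ij}$, which is essentially the germ in $T^0$ of the two-sided multiplication $(x,z)\mapsto x\ast g_{ij}\ast z$. We then show that $h_{13}$ is $\LL^0$-definable over $h_{12}$ and $h_{23}$. By indiscernibility, the resulting operation is associative, so it is a group chunk.

Several ingredients are borrowed. Coding the finite set of conjugates of a point comes from Hrushovski's proof of the group configuration theorem, and the final passage from generic points to open sets follows \cite[Lemma 4.8]{HP94}. Quotients along an indiscernible sequence are familiar from the stabilizer theorem \cite{eH12}. The argument which places canonical bases inside the ring is that of \cite[Lemma 3.2]{BMP}. Apart from textbook facts on coheirs and forking \cite{aP96}, the only result we use without proof is the group chunk theorem of Weil and Hrushovski (Fact \ref{F:Weil}).

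\section{Dense pairs and open sets}\label{S:open}

We begin with the setting of \cite[Definition 1.4]{BMP}. Condition (D1) below is slightly weaker than its counterpart there.

\begin{definition}\label{D:geom}
A complete $\LL$-theory $T$ is a \emph{geometric theory of topological rings} if, for some formula $\theta(x,y)$, its models $M$ have the following properties:
\begin{itemize}
\item Algebraic closure satisfies exchange, $\exists^\infty$ is eliminated and there are Skolem functions. In particular, $\acl=\dcl$.
\item The sets $\theta(M,c)$ form a basis of a $T_1$ topology without isolated points, in which every infinite definable subset of $M$ has interior.
\item $M$ is an integral domain with continuous operations. The topology is therefore Hausdorff.
\item The domain of an $\LL_A$-definable map splits into finitely many $\LL_A$-definable cells, on each of which the map is continuous. A \emph{cell} is a set which some coordinate projection maps homeomorphically onto an open set.
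\item The \emph{boxes} $B_c=\theta(M,c_1)\times\cdots\times\theta(M,c_n)$ satisfy, for each $x$ in $M^n$:
\begin{itemize}
\item[(D1)] the set $\{c : x\in B_c\}$ is open;
\item[(D2)] the set $\{c : x\in B_c\subseteq O\}$ has non-empty interior, for every neighbourhood $O$ of $x$.
\end{itemize}
\end{itemize}
\end{definition}

A \emph{dense pair} $(M,E)$ is a model $M$ of $T$ with a proper dense elementary substructure $E$, named by $P$ in the language $\LL^P=\LL\cup\{P\}$. By (D2) and density, the boxes with parameters in $E$ form a basis. Hence the subspace topology on $E$ is its own topology as a model of $T$.

\begin{notation}
Closures, dimension and independence without a superscript refer to $\LL$. A tuple is \emph{free} over $A$ if its coordinates are $\acl$-independent over $A$. Tuples are finite, except in the Appendix.
\end{notation}

\begin{definition}
A subset $A$ of $M$ is \emph{special} if it is independent from $E$ over $A\cap E$. A subset of $M^n$ is \emph{small} if it is contained in $h(E^m)$, for some $\LL_M$-definable map $h:M^m\to M^n$.
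\end{definition}

\noindent{\bf From now on, $(M,E)$ is an arbitrary dense pair and $(M^*,E^*)$ is a $\kappa$-saturated, strongly $\kappa$-homogeneous elementary extension, where $\kappa>|M|+|\LL|$.}
\medskip

Sets of size less than $\kappa$ are called \emph{bounded}. If $X$ is definable in $(M,E)$, we write $X^*$ for its interpretation in $(M^*,E^*)$.

Suppose that an element of $M$ is $\LL$-definable over a tuple from $M$ together with a tuple from $E^*$. By elementarity, the second tuple can be chosen in $E$. Thus $M$ is independent from $E^*$ over $E$. It follows that special subsets of $M$ remain special in $M^*$, and that $M\cup x$ is special for every tuple $x$ from $E^*$.

\begin{lemma}\label{L:free}
Let $A\subseteq M^*$ be bounded.
\begin{enumerate}
\item If $a$ is free over $A$, then every $\LL_A$-definable set containing $a$ is a neighbourhood of $a$, and every $\LL_A$-definable map defined at $a$ is continuous near $a$.
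\item Every non-empty open subset of $(M^*)^n$ contains a point of $(E^*)^n$ which is free over $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
An $\LL_A$-definable cell containing $a$ cannot project injectively onto fewer coordinates, so it is open. This gives (1). A non-empty open subset of $M^*$ has infinitely many points in $E^*$, so by saturation it has one outside any bounded set. For (2), choose the coordinates one at a time inside a box.
\end{proof}

We need just one fact about definability in pairs. It goes back to \cite{vD98,BDO11}, and a short proof is given in the Appendix.

\begin{fact}\label{F:trace}
If $A\subseteq M^*$ is bounded and special, then every $\LL^P_A$-definable subset of $(E^*)^n$ has the form $S\cap(E^*)^n$, where $S$ is $\LL_A$-definable.
\end{fact}

\begin{proof}[Proof of Theorem A]
Let $X\subseteq M^n$ be open and $\LL^P_A$-definable. By Fact \ref{F:trace}, there is an $\LL_A$-definable set $S$ such that, for tuples $c$ from $E^*$,
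\[ c\in S\iff B_c\subseteq X^*.\]
It suffices to show that
\[ X^*=\bigcup_{c\in\inte(S)}B_c,\]
since the right-hand side is $\LL_A$-definable.

Given $x$ in $X^*$, condition (D2) and Lemma \ref{L:free}(2) provide a tuple $c$ from $E^*$, free over $A$, with $x\in B_c\subseteq X^*$. Then $c$ lies in $S$, and so in $\inte(S)$ by Lemma \ref{L:free}(1). Conversely, if $x$ lies in the union, then the set $\{c\in\inte(S):x\in B_c\}$ is non-empty, and it is open by (D1). It therefore contains a tuple $c$ from $E^*$, whence $x\in B_c\subseteq X^*$.

The last assertion is the case $A=M$.
\end{proof}

\section{Generic points and dimension}\label{S:dim}

For a tuple $x$ from $E^*$, we write $[x]=\dcl(E,x)$. Note that $\dim(x/M)=\dim(x/E)$, because $M$ is independent from $E^*$ over $E$.

\begin{definition}
The \emph{dimension} of a non-empty $\LL^P$-definable set $X\subseteq E^k$ is the maximum of $\dim(a/E)$, for $a$ in $X^*$. Points of $X^*$ attaining the maximum are \emph{generic} in $X$.
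\end{definition}

By Fact \ref{F:trace} and Lemma \ref{L:free}, an $\LL^P$-definable set $Y\subseteq E^d$ has interior in $E^d$ if and only if $Y^*$ contains a point which is free over $M$. Hence $\dim(X)$ is the largest $d$ such that some coordinate projection of $X$ has interior in $E^d$. For NIP theories, it is thus the dimension used in \cite{BMP} (see Lemma 2.7 there).

\begin{lemma}\label{L:dcl}
For every tuple $x$ from $E^*$, we have $\dcl^P(M,x)\cap E^*=[x]$.
\end{lemma}

\begin{proof}
Let $e$ belong to the left-hand side. By Fact \ref{F:trace}, we have $\{e\}=S\cap E^*$ for some $\LL$-definable set $S$ over $M\cup x$. Since $S$ is not a neighbourhood of $e$, Lemma \ref{L:free}(1) gives that $e$ is algebraic over $M\cup x$, and hence over $E\cup x$. The other inclusion is clear.
\end{proof}

Near a generic point, the pair adds no structure to $E$. The next lemma replaces honest definitions.

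\begin{lemma}\label{L:local}
Let $Y\subseteq X\subseteq E^k$ and $f:Y\to E^l$ be $\LL^P$-definable, and let $a\in Y^*$ be generic in $X$. Then $a$ has arbitrarily small relatively open neighbourhoods $O$ in $X^*$ such that:
\begin{itemize}
\item $O\subseteq Y^*$ and $f$ is continuous on $O$;
\item $O$ and the restriction of $f$ to $O$ are definable in the $\LL$-structure $E^*$;
\item some coordinate projection maps $O$ onto an open subset of $(E^*)^{\dim(X)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $d=\dim(X)$ and choose a projection $\pi$ onto $d$ coordinates such that $b=\pi(a)$ is free over $E$, and hence over $M$. As $d$ is maximal, every point of $X^*$ above $b$ has its coordinates in $[b]$. By saturation there are only finitely many such points. List them without repetition as $\gamma_1(b)=a,\gamma_2(b),\ldots,\gamma_r(b)$, where the maps $\gamma_i$ are $\LL_E$-definable. By Lemma \ref{L:dcl}, we also have $f(a)=\delta(b)$ for some $\LL_E$-definable map $\delta$. The $\LL^P_M$-definable condition
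\[ X^*\cap\pi\inv(y)=\{\gamma_1(y),\ldots,\gamma_r(y)\},\qquad \gamma_1(y)\in Y^*,\qquad f(\gamma_1(y))=\delta(y)\]
holds for $y=b$. By Fact \ref{F:trace} and Lemma \ref{L:free}(1), it holds throughout some box $B$ of $(E^*)^d$ around $b$, on which $\delta$ and the $\gamma_i$ are continuous.

The topology is Hausdorff, so after shrinking $B$ there is an open set $C$ which contains $\gamma_1(B)$ and is disjoint from $\gamma_i(B)$ for $i>1$. The set
\[O=\gamma_1(B)=X^*\cap C\cap\pi\inv(B)\]
is as required, since $\pi(O)=B$ and $f=\delta\circ\pi$ on $O$. It becomes arbitrarily small as $B$ shrinks.
\end{proof}

\section{Groups in the predicate}\label{S:groups}

\begin{definition}(\cite[Definition 3.1]{BMP})
Let $T^0$ be a strongly minimal theory in a language $\LL^0\subseteq\LL$, with elimination of quantifiers and of imaginaries. We say that $T$ is \emph{stably controlled} by $T^0$ if every model of $T$ is a definably closed $\LL^0$-substructure of a model of $T^0$, and the dimension of its tuples agrees with their Morley rank in $T^0$.
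\end{definition}

\noindent{\bf In this section and the next, $T$ is stably controlled by $T^0$, and $\K\supseteq M^*$ is an $|M^*|^+$-saturated, strongly $|M^*|^+$-homogeneous model of $T^0$.}
\medskip

The superscript $0$ refers to $\K$. For subsets of $M^*$, independence agrees with non-forking in $\K$, and $\acl^0(B)\cap M^*=\dcl(B)$. By quantifier elimination, $\LL^0$-formulae restrict to $\LL$-formulae on $M^*$, and automorphisms of $M^*$ extend to $\K$.

We write $\Cb(v/B)$ for a canonical base of $\tp^0(v/\acl^0(B))$. This is a finite tuple $e$ which is fixed by exactly those automorphisms of $\K$ that fix the global non-forking extension of this type. Recall that $e$ lies in $\acl^0(B)\cap\dcl^0(B,v)$, that $v$ is independent from $B$ over $e$, and that $\tp^0(v/e)$ is stationary.

\begin{lemma}\label{L:cb}
If $v$ and $B$ lie in $M^*$, then $\Cb(v/B)$ lies in $\dcl(B)$. In particular, the type $\tp^0(v/E)$ is stationary.
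\end{lemma}

\begin{proof}
We have $\acl^0(B)\cap\dcl^0(B,v)\subseteq\acl^0(B)\cap M^*=\dcl(B)$.
\end{proof}

We now state the group chunk theorem \cite{aW55,eH86}. See also \cite[Propositions 3.15 and 3.16]{HR19}, and \cite[Chapter 5]{bP01} for the definability of type-definable groups in totally transcendental theories.

\begin{fact}\label{F:Weil}
Work in $T^0$ over a fixed set of parameters. Let $q$ be a stationary type and $\cdot$ a definable partial operation such that, for independent realisations $x$, $y$ and $z$ of $q$:
\begin{enumerate}
\item $x\cdot y$ realises $q$ and is independent from each of $x$ and $y$;
\item $(x\cdot y)\cdot z=x\cdot(y\cdot z)$;
\item $y\in\dcl^0(x,x\cdot y)$ and $x\in\dcl^0(y,x\cdot y)$.
\end{enumerate}
Then there are a connected group $(H,\circ)$ and a map $\iota$, both definable over the same parameters, such that $\iota$ sends the realisations of $q$ bijectively to those of the generic type of $H$, and $\iota(x\cdot y)=\iota(x)\circ\iota(y)$ for independent realisations $x$ and $y$ of $q$.
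\end{fact}

A standard count of degrees shows that the third condition is redundant.

\begin{lemma}\label{L:cancel}
Conditions \textup{(1)} and \textup{(2)} imply \textup{(3)}.
\end{lemma}

\begin{proof}
Given independent realisations $x$ and $z$ of $q$, call $y$ a \emph{solution} for $(x,z)$ if $y$ realises $q$, is independent from $x$, and $x\cdot y=z$. By (1) and stationarity, solutions exist, they all have the same type over $x,z$, and their number $n$ does not depend on $(x,z)$. Comparing ranks, each solution is interalgebraic with $z$ over $x$. In particular, $n$ is finite.

Take independent realisations $x_1$, $x_2$ and $z$ of $q$. Choose a solution $y'$ for $(x_1,z)$, and then a solution $y$ for $(x_2,y')$. By (2), the elements $y$ obtained in this way are exactly the solutions for $(x_1\cdot x_2,z)$. Here (2) applies because every solution involved is interalgebraic with $z$ over $x_1,x_2$, and so is independent from $x_1,x_2$. As $y$ determines $y'=x_2\cdot y$, we get $n^2=n$. Thus $n=1$, which is the first half of (3). The second half is symmetric.
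\end{proof}

Fix an $\LL^P$-definable group $G\subseteq E^k$ of dimension $d$. The heart of Theorem B is its generic version.

\begin{prop}\label{P:generic}
There are a connected $\LL^0_E$-definable group $(H,\circ)$ of Morley rank $d$, an $\LL^P$-definable injection $f$ from a subset $Y$ of $G$ into $H(E)$, and generic points $a$ and $b$ of $G$, independent over $E$, such that $a$, $b$ and $a\ast b$ belong to $Y^*$ and
\[ f(a\ast b)=f(a)\circ f(b).\]
\end{prop}

\begin{proof}
Throughout the proof, the elements of $E$ are named in $\LL$ and in $\LL^0$, and products in $G^*$ are written by juxtaposition. By Lemma \ref{L:dcl}, any word in $x_1,\ldots,x_n\in G^*$ and elements of $G$ lies in $[x_1,\ldots,x_n]$.

Take a global coheir of the $\LL^P$-type over $M$ of a generic point of $G$, and let $a_0,a_1,\ldots$ be a Morley sequence in it over $M$. The sequence is $\LL^P$-indiscernible over $M$. It is also independent: a subtuple of $a_0,\ldots,a_{i-1}$ which is free over $M$ remains free over $M\cup a_i$, by finite satisfiability. Set
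\[ g_{ij}=a_i\inv a_j\quad\text{for } i<j,\qquad\text{and}\qquad w=g_{04}.\]
Since $[a_0,g_{01},\ldots,g_{n-1,n}]=[a_0,\ldots,a_n]$, the points $g_{01},g_{12},g_{23},\ldots$ are generic and independent. The same holds along any subsequence.

For $0<i<j<4$, we have $w=g_{0i}\,g_{ij}\,g_{j4}$. Our first step makes this product $\LL^0$-definable, at the cost of replacing each point by an interalgebraic tuple.

\begin{claim}\label{C:one}
There are a tuple $u$ with $[u]=[w]$, points $s_0$ and $t_0$ of $G$, and an $\LL^0$-definable map $\Phi$ such that $u=\Phi(\lambda_i,\mu_{ij},\rho_j)$ whenever $0<i<j<4$, where
\[ \lambda_i=(g_{0i},\,g_{0i}s_0),\qquad \mu_{ij}=(g_{ij},\,s_0\inv g_{ij}t_0),\qquad \rho_j=(g_{j4},\,t_0\inv g_{j4}).\]
\end{claim}

\begin{claimproof}
Set $(s,t)=(a_5,a_6)$ and consider the two factorisations of $w$ given by
\[ m=(x,y,z)=(g_{01},g_{12},g_{24})\quad\text{and}\quad m'=(xs,\ s\inv yt,\ t\inv z).\]
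Each triple has dimension $3d$. Together they have dimension $5d$, because $[m,m']=[x,y,z,s,t]$. As $w$ has dimension $d$ and is algebraic over each triple, $m$ and $m'$ are independent over $w$. Hence
\[\acl^0(m)\cap\acl^0(m')=\acl^0(w).\]
The finitely many $\LL^0$-conjugates of $w$ over $m,m'$ all lie in this intersection. So a code $u$ of the set of these conjugates is interalgebraic with $w$. It lies in $\dcl^0(m,m')\subseteq E^*$, whence $[u]=[w]$. We can therefore write
\[ u=\phi(xyz)=\Phi(x,\,xs,\,y,\,s\inv yt,\,z,\,t\inv z),\]
with $\phi$ an $\LL$-definable map and $\Phi$ an $\LL^0$-definable one.

The second equality is an $\LL^P$-condition on $(s,t)\in(G^*)^2$ with parameters in $M,a_0,\ldots,a_4$. The type of $(s,t)$ over these parameters is finitely satisfiable in $M$, so some $(s_0,t_0)$ in $G^2$ satisfies the same condition. This is the case $(i,j)=(1,2)$. The other cases follow by indiscernibility, since $u=\phi(g_{04})$.
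\end{claimproof}

By Lemma \ref{L:cb}, the tuple $\Cb(\lambda_1,u,\rho_2/g_{12})$ equals $\eta(g_{12})$ for some $\LL$-definable map $\eta$. Set $h_{ij}=\eta(g_{ij})$ for all $i<j$. If $0<i<j<4$, some automorphism of the pair over $M$ sends $(a_0,a_1,a_2,a_4)$ to $(a_0,a_i,a_j,a_4)$. Extending it to $\K$, we see that
\[ h_{ij}=\Cb(\lambda_i,u,\rho_j/g_{ij}).\]

\begin{claim}\label{C:two}
If $0<i<j<4$, then $[h_{ij}]=[g_{ij}]$ and $u\in\dcl^0(\lambda_i,h_{ij},\rho_j)$.
\end{claim}

\begin{claimproof}
The point $g_{ij}=g_{0i}\inv\,w\,g_{j4}\inv$ is algebraic over $(\lambda_i,u,\rho_j)$, and independent from this tuple over $h_{ij}$. So it is algebraic over $h_{ij}$, which gives the first assertion.

The stationary type $\tp^0(\lambda_i,u,\rho_j/h_{ij})$ has a unique extension to $\acl^0(h_{ij})$, and this set contains $\mu_{ij}$. Thus every $\LL^0$-conjugate of $u$ over $\lambda_i,h_{ij},\rho_j$ equals $\Phi(\lambda_i,\mu_{ij},\rho_j)=u$.
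\end{claimproof}

\begin{claim}\label{C:three}
The tuple $h_{13}$ lies in $\dcl^0(h_{12},h_{23})$.
\end{claim}

\begin{claimproof}
Let $B=\acl^0(g_{12},g_{23})$. The pair $(g_{01},g_{34})$ is independent from $B$, and $(\lambda_1,u,\rho_3)$ lies in $[g_{01},g_{13},g_{34}]$. So $(\lambda_1,u,\rho_3)$ is independent from $B$ over $g_{13}$, and $h_{13}$ is a canonical base of $\tp^0(\lambda_1,u,\rho_3/B)$.

In the same way, the tuple $v=(\lambda_1,\lambda_2,\rho_3)$ lies in $[g_{01},g_{12},g_{34}]$, so it is independent from $B$ over $g_{12}$. By Lemma \ref{L:cb}, the type $\tp^0(v/B)$ has a canonical base $e$ in $[g_{12}]$. Claim \ref{C:two} for $(i,j)=(2,3)$ shows that $(\lambda_1,u,\rho_3)$ is the image of $v$ under a map which is $\LL^0$-definable over $h_{23}$. An automorphism of $\K$ fixing $e$ and $h_{23}$ fixes this map and the global non-forking extension of $\tp^0(v/B)$, so it fixes $h_{13}$. Hence $h_{13}\in\dcl^0(e,h_{23})$.

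The same argument, with $(\lambda_1,\rho_2,\rho_3)$ in place of $v$ and $(i,j)=(1,2)$, gives a tuple $e'$ in $[g_{23}]$ with $h_{13}\in\dcl^0(h_{12},e')$. Thus there are $\LL^0$-definable maps $\psi$ and $\psi'$ such that
\[ h_{13}=\psi(e,h_{23})=\psi'(h_{12},e').\]

Now let $\sigma$ be an automorphism of $\K$ fixing $h_{12}$ and $h_{23}$. Both $e$ and $\sigma(e)$ lie in $\acl^0(h_{12})$. The tuple $(e',h_{23})$ is independent from this set, and its $\LL^0$-type is stationary by Lemma \ref{L:cb}. So $(h_{12},e)$ and $(h_{12},\sigma(e))$ have the same $\LL^0$-type over $e',h_{23}$. Therefore
\[ \sigma(h_{13})=\psi(\sigma(e),h_{23})=\psi'(h_{12},e')=h_{13},\]
which proves the claim.
\end{claimproof}

By Claim \ref{C:three} and indiscernibility, there is an $\LL^0$-definable partial operation $\cdot$ with
\[ h_{ij}\cdot h_{jl}=h_{il}\quad\text{for all } i<j<l.\]
Every $h_{ij}$ is interalgebraic with $g_{ij}$ and realises the stationary type $q=\tp^0(h_{12})$, of rank $d$. So $h_{12}$, $h_{23}$ and $h_{13}$ are pairwise independent. Likewise, the triple $h_{12},h_{23},h_{34}$ is independent, and
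\[ (h_{12}\cdot h_{23})\cdot h_{34}=h_{14}=h_{12}\cdot(h_{23}\cdot h_{34}).\]
By stationarity, conditions (1) and (2) of Fact \ref{F:Weil} hold for all independent realisations of $q$. Lemma \ref{L:cancel} gives (3), and we obtain $H$ and $\iota$ over $E$.

Set $f=\iota\circ\eta$, $a=g_{12}$ and $b=g_{23}$, so that $f(ab)=f(a)\circ f(b)$. Since $[f(a)]=[a]$, there is an $\LL$-definable map $f'$ with $f'(f(a))=a$. Then $f$ is injective on
\[ Y=\{x\in G: f(x)\in H(E)\text{ and } f'(f(x))=x\}.\]
Finally, $Y^*$ contains $a$, and hence also $b$ and $ab=g_{13}$, which have the same $\LL^P$-type over $M$.
\end{proof}

\begin{proof}[Proof of Theorem B, first part]
Take $H$, $f$, $Y$, $a$ and $b$ as in Proposition \ref{P:generic}, and set $c=a\ast b$. The three points $a$, $b$ and $c$ are generic in $G$. By Lemma \ref{L:dcl}, their images under $f$ have dimension $d$ over $E$, so they are generic in $H(E)$.

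Apply Lemma \ref{L:local} to $f$ at each of $a$, $b$ and $c$, and take the union of the three neighbourhoods. This gives a relatively open subset $O$ of $G^*$ on which $f$ is continuous. Doing the same for $f\inv$ at $f(a)$, $f(b)$ and $f(c)$ gives a relatively open subset $O'$ of $H(E^*)$ on which $f\inv$ is continuous. Then $f$ is a homeomorphism between the relatively open sets
\[ W=O\cap f\inv(O')\quad\text{and}\quad O'\cap f(O),\]
and $W$ contains $a$, $b$ and $c$. Both $W$ and the restriction of $f$ to $W$ are definable in the $\LL$-structure $E^*$.

The point $(a,b)$ is generic in $G\times G$. Apply Lemma \ref{L:local} to the map $\ast$ on the set
\[ \{(x,y)\in Y^2 : x\ast y\in Y\text{ and } f(x\ast y)=f(x)\circ f(y)\}.\]
We obtain a neighbourhood of $(a,b)$ in $(G^*)^2$ on which this equation holds and $\ast$ is continuous. Intersecting $W$ with sufficiently small boxes around $a$ and $b$, with parameters in $E^*$, we get sets $U$ and $V$ such that $U\times V$ lies in that neighbourhood and $U\ast V\subseteq W$. Each of $U$, $V$ and $W$ is a neighbourhood of a generic point. By Lemma \ref{L:local}, each has a coordinate projection with interior in $(E^*)^d$.

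The group $H$ is defined over $E$. The properties just established are expressed by a single $\LL^P_M$-formula in the finitely many parameters from $E^*$ that define $U$, $V$, $W$ and the restriction of $f$. By elementarity, these parameters can be chosen in $E$.
\end{proof}

\section{Small groups}\label{S:small}

It remains to move a small group into the predicate. For o-minimal pairs, the next statement is due to Eleftheriou \cite{pE17}. In \cite[Section 4]{BMP}, it is proved under NIP and elimination of imaginaries for $T$. The canonical bases of $T^0$ suffice.

\begin{prop}\label{P:small}
Every small $\LL^P$-definable set $X$ admits an $\LL^P$-definable injection into a power of $E$.
\end{prop}

\begin{proof}
Let $X\subseteq h(E^m)$, where $h$ is $\LL$-definable over a tuple $a$ from $M$. Given $x$ in $X^*$, set $e=\Cb(a,x/E^*)$, which lies in $E^*$ by Lemma \ref{L:cb}.

An automorphism of $(M^*,E^*)$ fixing $a$ and $x$ extends to an automorphism of $\K$ which leaves $\acl^0(E^*)$ invariant. The extension preserves $\tp^0(a,x/\acl^0(E^*))$, so it fixes $e$. Hence $e\in\dcl^P(a,x)$. On the other hand, $x$ is algebraic over $a\cup E^*$, and $(a,x)$ is independent from $E^*$ over $e$. Hence $x\in\dcl(a,e)$.

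Thus every point of $X^*$ is $\LL^P$-interdefinable over $a$ with a tuple from $E^*$. By compactness, $X$ splits into finitely many $\LL^P$-definable pieces, each with an $\LL^P$-definable injection into a power of $E$. Pad the images to a common length, and add a coordinate taking a different constant value in $E$ on each piece.
\end{proof}

Transporting the group law along this injection proves the last assertion of Theorem B.

\section{Appendix: proof of Fact \ref{F:trace}}

We follow the back-and-forth method of \cite{vD98}. Sending each new point outside the definable closure of the predicate to a translate of itself spares us the usual proof that small sets are codense.

\begin{proof}[Proof of Fact \ref{F:trace}]
Consider the $\LL$-elementary bijections
\[\sigma:\dcl(u,e)\to\dcl(u',e'),\qquad \sigma(u,e)=(u',e'),\]
where the tuples have bounded length, $u$ is free over $E^*$, and the coordinates of $e$, $e'$ and $u'-u$ lie in $E^*$. The tuple $u'$ is then free over $E^*$ too, so this family is closed under inverses. Each $\sigma$ preserves $P$, because $\dcl(u,e)\cap E^*=\dcl(e)$, and likewise for $u',e'$.

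We show that $\sigma$ extends within the family to any element $b$ outside its domain. Every formula in the image of $\tp(b/u,e)$ under $\sigma$ defines an infinite set, which has interior. Every additive coset of $E^*$ is dense. By saturation, the image type is therefore realised in every such coset. There are three cases:
\begin{itemize}
\item If $b\in E^*$, choose a realisation $b'$ in $E^*$. Append $b$ to $e$ and $b'$ to $e'$.
\item If $b\in\dcl(u,E^*)$, apply the first case finitely many times, until $b$ belongs to the domain.
\item Otherwise, choose a realisation $b'$ in $b+E^*$. Append $b$ to $u$ and $b'$ to $u'$.
\end{itemize}
The family is thus a back-and-forth system, and its members are $\LL^P$-elementary.

Now let $e$ enumerate $A\cap E^*$ and let $u$ be a basis of $A$ over $e$. Since $A$ is special, $u$ is free over $E^*$. If two tuples $a$ and $a'$ from $E^*$ have the same $\LL$-type over $A$, then $(u,ea)\mapsto(u,ea')$ induces a member of the family which fixes $A$. So $a$ and $a'$ have the same $\LL^P$-type over $A$, and the statement follows by compactness.
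\end{proof}

\end{document}
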